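\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\betti}{\mathrm{b}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Rationally elliptic manifolds up to dimension eleven]{Rationally elliptic manifolds: characterization up to dimension eleven and classification in dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

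\begin{document}
\begin{abstract}
We characterize the closed, simply connected, rationally elliptic manifolds of dimensions 6 to 11 by the ranks of their first few homotopy groups, using the smallest possible range of degrees. Under a vanishing assumption in even degrees we prove a numerical criterion in every dimension. In dimension 8 we deduce a characterization by cohomology rings. In dimension 9 we complete the classification of rational, real and complex homotopy types; the missing types are governed by quartic algebras.
\end{abstract}
\maketitle

\section{Introduction}

All manifolds in this paper are closed and simply connected. For a manifold $M$ put $\rho_i=\rho_i(M)=\dim\pi_i(M)\otimes\Q$. We refer to these numbers as the \emph{ranks} of $M$. If only finitely many of them are nonzero, $M$ is \emph{rationally elliptic}, and otherwise it is \emph{rationally hyperbolic}. Much of the interest in this dichotomy comes from Bott's conjecture that nonnegative sectional curvature implies rational ellipticity (see \cite{GH}).

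The possible ranks of rationally elliptic spaces were determined by Friedlander and Halperin \cite{FrH}. To recognize that a given $n$--manifold is rationally elliptic is a different problem. The general test is that $\rho_i=0$ for $2n\le i\le 3n-2$ (see \cite[Theorems 32.6 and 33.3]{FHT}), which involves degrees far above the dimension. In low dimensions one can do better. The case $n\le5$ is classical, and the next two dimensions were treated by Herrmann.

\begin{fact}[{\cite[Theorems 1.2 and 1.6]{Her}}]
The rationally elliptic 6--manifolds are characterized by explicit conditions on their rational cohomology rings. The rational homotopy types of rationally elliptic 7--manifolds are
\[\Sph^7,\quad \Sph^2\times\Sph^5,\quad \CP^2\times\Sph^3,\quad \Sph^3\times\Sph^4,\quad N^7,\quad X_\sigma\times\Sph^3\quad(\sigma\in\Q^*/(\Q^*)^2).\]
\end{fact}

Here $X_\sigma$ is the formal space with cohomology $\Q[x_1,x_2]/(x_1x_2,x_1^2-\sigma x_2^2)$, $|x_i|=2$, and $N^7$ is a homogeneous space with minimal model $\Lambda(x_1,x_2,y_1,y_2,y_3)$, where the $dy_j$ are $x_1^2$, $x_1x_2$, $x_2^2$. The real homotopy types in dimension 7 were also found by Amann \cite{Am}. In dimensions 8 and 9, \cite{Her} contains partial results.

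Our main theorem extends the characterization from dimension 6 to all dimensions up to 11, and makes it purely numerical. By a \emph{standard product} we mean a product of simply connected spheres, complex projective spaces and copies of $\HP^2$.

\begin{thm}\label{thm:main}
For $6\le n\le 11$ define $m_n$ by
\[\begin{array}{c|cccccc} n&6&7&8&9&10&11\\ \hline m_n&4&4&5&5&6&7\end{array}\]
An $n$--manifold $M$ is rationally elliptic if and only if there is an $n$--dimensional standard product $P$ with $\rho_i(M)=\rho_i(P)$ for all $i\le m_n$. In none of these dimensions can $m_n$ be replaced by a smaller number.
\end{thm}

The necessity of the condition is an easy consequence of \cite{FrH}; in dimensions 6 and 7 it was noted by Pavlov \cite{Pav} and DeVito \cite[Proposition 2.6]{DeV}. The point is the sufficiency. For $n=6$ the condition says that $(\rho_2,\rho_3,\rho_4)$ is one of
\[(0,0,0),\ (0,2,0),\ (1,0,0),\ (1,1,1),\ (2,1,0),\ (3,3,0).\]

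Most of the cases that contain infinitely many rational homotopy types are covered by the following criterion, which has no upper bound on the dimension.

\begin{thm}\label{thm:all}
Let $M$ be a manifold of dimension $n\ge6$ with $\rho_i=0$ for all even $i$ such that $4\le i\le\max(4,n-4)$. Then $M$ is rationally elliptic if and only if
\[\sum_{i\le n-3,\ i\text{ odd}} i\,\rho_i\ \le\ n+\rho_2.\tag{$*$}\]
\end{thm}

In dimension 8 the criterion can be expressed in terms of the cohomology ring. Cohomology is rational unless stated otherwise. Let $\mu\colon\Sym^2\coh^2(M)\to\coh^4(M)$ be the cup product, and let $\nu\colon\coh^2(M)\otimes\ker\mu\to\Sym^3\coh^2(M)$ be the multiplication of polynomials.

\begin{thm}\label{thm:eight}
An 8--manifold $M$ is rationally elliptic if and only if it satisfies one of the following conditions, where $\betti=(\betti_2,\betti_3,\betti_4)$:
\begin{enumerate}[label={\rm(\alph*)}]
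\item $\dim\coh^*(M)\le4$;
\item $\betti=(1,2,0)$ and $\coh^2\cdot\coh^3\cdot\coh^3\ne0$;
\item $\betti=(1,0,1)$ or $(1,0,2)$, and $\mu\ne0$;
\item $\betti=(2,0,2)$, the image of $\mu$ is a line, and $\mu$ is nondegenerate as a bilinear form;
\item $\betti=(2,0,2)$, $(2,0,3)$, $(3,0,4)$ or $(4,0,6)$, $\mu$ is surjective and $\nu$ is injective.
\end{enumerate}
\end{thm}

Unlike \cite[Theorem 1.2]{Her}, this involves no hypothesis about regular sequences. The related algebraic question of which ternary cubics and quaternary quartics define complete intersections is studied in \cite{Is} and \cite{KKRSSY}. Dimension 8 is the only one above 6 in which the cohomology ring decides rational ellipticity. Indeed, $N^7$ has the same ring as the rationally hyperbolic manifold $(\Sph^2\times\Sph^5)\#(\Sph^2\times\Sph^5)$, and one can multiply both by $\Sph^k$, $k\ge2$.

In dimension 9 we obtain a full list of rational homotopy types. Let $f\in\Q[t]$ be a monic quartic that is not a square. We denote by $Y_f$ a 9--manifold with minimal model $\Lambda(x_0,x_1,x_2,y_0,\dots,y_3)$, where $|x_i|=2$, $|y_j|=3$, $dx_i=0$ and
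\begin{equation}\label{eq:Y}
\sum_{j=0}^3 dy_j\;t^j=(x_0+x_1t+x_2t^2)^2-x_2^2\,f(t).
\end{equation}
Following \cite{Her}, let $N^9$ be a 9--manifold with minimal model $\Lambda(x_1,x_2,y_1,y_2,z)$, where $|x_i|=2$, $dy_1=x_1x_2$, $dy_2=x_1^2$ and $dz=x_2^3$.

\begin{thm}\label{thm:nine}
The rational homotopy types of rationally elliptic 9--manifolds are
\begin{gather*}
\Sph^9,\quad \Sph^4\times\Sph^5,\quad \Sph^2\times\Sph^7,\quad \CP^2\times\Sph^5,\quad X_\sigma\times\Sph^5,\quad N^9,\\
N^7\times\Sph^2,\quad Y_f,\quad M^6\times\Sph^3,
\end{gather*}
where $\sigma\in\Q^*/(\Q^*)^2$, $f$ is as above, and $M^6$ runs through the rational homotopy types of rationally elliptic 6--manifolds. We have $Y_f\simeq_\Q Y_g$ if and only if $\Q[t]/(f)\cong\Q[t]/(g)$, and there are no other repetitions in the list.
\end{thm}

\begin{cor}\label{cor:nine}
A rationally elliptic 9--manifold with $\betti_3\neq0$ splits off $\Sph^3$ rationally. Those with $\betti_3=0$ fall into exactly 14 real and exactly 10 complex homotopy types.
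\end{cor}

The part of Theorem~\ref{thm:nine} with $\betti_2\le2$ is due to Herrmann. For $\betti_2=3$, examples were given in \cite{Her} and by Totaro \cite{Tot}, who distinguished infinitely many of them by the fields of definition of the classes in $\coh^2$ with square zero. We show that the scheme of these classes is a complete invariant when $\betti_3=0$. This rests on the well-known relation between pencils of conics and quartic algebras \cite{CE,Bh,Wood}, of which we prove the part we need.

Section~\ref{sec:prelim} collects background and two recognition lemmas. Theorems~\ref{thm:all} and~\ref{thm:main} are proven in Section~\ref{sec:ranks}. Sections~\ref{sec:eight} and~\ref{sec:nine} deal with dimensions 8 and 9. In Section~\ref{sec:higher} we classify the rationally elliptic 10--manifolds of Euler characteristic zero and comment on dimension 12.

\section{Preliminaries}\label{sec:prelim}

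\subsection{Rational homotopy theory}
Our reference is \cite{FHT}. From now on we write ``elliptic'' for ``rationally elliptic''.

\subsubsection{Minimal models}
The minimal model of $M$ is denoted by $(\Lambda V,d)$, so that $V=V^{\ge2}$ and $\dim V^i=\rho_i$. Two manifolds have the same $\K$--homotopy type if their minimal models become isomorphic over $\K$.

For the truncation $A=\Lambda V^{\le m}$, the map $\varphi\colon\coh^i(A)\to\coh^i(M)$ is bijective for $i\le m$, and there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\coh^{m+1}(A)\xrightarrow{\varphi}\coh^{m+1}(M)\to V^{m+1}\to\coh^{m+2}(A)\xrightarrow{\varphi}\coh^{m+2}(M).
\end{equation}

\subsubsection{Elliptic algebras and their exponents}
Let $(\Lambda V,d)$ be minimal with finitely many generators, all of degree at least two. Let $x_1,\dots,x_q$ be the even and $y_1,\dots,y_r$ the odd ones, and write $|x_i|=2a_i$, $|y_j|=2b_j-1$. The algebra is \emph{elliptic} if its cohomology is finite dimensional. We use the following results of Halperin \cite{Hal} and Friedlander--Halperin \cite{FrH}; see also \cite[Section 32]{FHT}.

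\begin{enumerate}[label={\rm(E\arabic*)}]
\item The algebra is elliptic if and only if the polynomials obtained from the $dy_j$ by setting all odd generators to zero have no common zero in $\C^q\setminus\{0\}$. In particular, if $V^{\rm even}=V^2$ and the algebra is not elliptic, then there is a morphism $\psi\colon(\Lambda V\otimes\C,d)\to(\C[t],0)$, $|t|=2$, which is nonzero on $V^2$.
\item The cohomology of an elliptic algebra satisfies Poincar\'e duality, with formal dimension
\[n=\sum_j|y_j|-\sum_i(|x_i|-1).\]
If $q=r$, it is concentrated in even degrees. Otherwise its Euler characteristic is zero.
\item In an elliptic algebra, for any $s$ of the $x_i$ there are at least $s$ indices $j$ such that $|y_j|+1$ is the degree of a monomial of length at least two in these $x_i$. Hence $q\le r$, and $|y_i|\ge2|x_i|-1$ for $i\le q$ when both lists are ordered by decreasing degree. In particular $\sum|x_i|\le n$.
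\end{enumerate}

\subsubsection{Realization by manifolds}
By Sullivan's theorem \cite[Theorem 13.2]{Sul}, a simply connected rational minimal algebra whose cohomology is a Poincar\'e duality algebra of formal dimension $n\ge5$, with $4\nmid n$, is the minimal model of an $n$--manifold.

\subsubsection{Torus bundles}
If $\rho_2(M)>0$, the circle bundle over $M$ with a primitive Euler class is again simply connected. Its $\rho_2$ is smaller by one and its other ranks are those of $M$. Iterating, we obtain a manifold $\widetilde M$ of dimension $n+\rho_2(M)$ with $\rho_2(\widetilde M)=0$ and $\rho_i(\widetilde M)=\rho_i(M)$ for $i\ge3$. It is elliptic if and only if $M$ is. For a standard product $P$ we take for $\widetilde P$ the product in which each factor $\CP^k$, including $\Sph^2=\CP^1$, is replaced by $\Sph^{2k+1}$.

\subsection{Two recognition lemmas}
We will often use the following observation.
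\begin{enumerate}
\item[(PD)] A homomorphism between Poincar\'e duality algebras of formal dimension $n$ that is nonzero in degree $n$ is injective. It is bijective if, in addition, the Betti numbers agree up to degree $\lfloor n/2\rfloor$.
\end{enumerate}

\begin{lem}\label{lem:trunc}
Let $M$ be an $n$--manifold and $m\ge\lfloor n/2\rfloor$. Suppose that $A=\Lambda V^{\le m}$ is elliptic of formal dimension at most $n$, and that $\coh^j(A)\ne0$ for some $j$ with $n-m\le j\le m+1$. Then $M$ is elliptic.
\end{lem}
\begin{proof}
Let $0\ne a\in\coh^j(A)$. Then $\varphi(a)\ne0$, so $\varphi(a)b\ne0$ for some $b\in\coh^{n-j}(M)$. As $n-j\le m$, the class $b$ lies in the image of $\varphi$. Thus $A$ has formal dimension $n$ and $\varphi$ is nonzero in degree $n$. By (E2) and (PD), $\varphi$ is an isomorphism, so $A$ is the minimal model of $M$.
\end{proof}

The second lemma is standard.

\begin{lem}\label{lem:ci}
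If $\coh^*(M)\cong\Lambda U/(f_1,\dots,f_k)$, where $\dim U<\infty$ and $f_1,\dots,f_k$ is a regular sequence of elements of even degree, then $M$ is elliptic. Every Poincar\'e duality algebra of total dimension at most 4 has this form.
\end{lem}
\begin{proof}
The algebra $\Lambda U\otimes\Lambda(v_1,\dots,v_k)$ with $dU=0$ and $dv_i=f_i$ has cohomology $\Lambda U/(f_1,\dots,f_k)$. Choosing cocycles for $U$ and primitives for the $f_i$ gives a quasi-isomorphism to the model of $M$. A Poincar\'e duality algebra of dimension at most 4 is generated by one element, or is the cohomology of a product of two spheres, or is $\Q[u,v]/(uv,u^2-\sigma v^2)$ with $\sigma\neq0$.
\end{proof}

\section{Characterization by ranks}\label{sec:ranks}

\subsection{Arbitrary dimension (proof of Theorem~\ref{thm:all})}
The main step is the next lemma. Its idea is that Poincar\'e duality turns the morphism $\psi$ of (E1) into a class of low degree with a large annihilator.

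\begin{lem}\label{lem:odd}
Let $n\ge7$ be odd and $m=\max(4,n-4)$. Let $M$ be an $n$--manifold with $\rho_2\ge2$ and $\rho_i=0$ for all even $i$ with $4\le i\le m$. Then $A=\Lambda V^{\le m}$ is elliptic.
\end{lem}
\begin{proof}
We use complex coefficients. Since $V^4=0$, all elements of degree 4 are closed, so there are no nonzero coboundaries in degree 5. Therefore the product $\coh^2(M)\otimes\coh^3(M)\to\coh^5(M)$ is injective.

Suppose that $A$ is not elliptic, and take $\psi\colon A\to\C[t]$ as in (E1). As $n-3$ is even, $\psi$ induces a nonzero linear form on $\coh^{n-3}(A)$. This space injects into $\coh^{n-3}(M)$, because $n-3\le m+1$. By Poincar\'e duality there is $0\ne u\in\coh^3(M)$ with
\[\langle u\,\varphi(a),[M]\rangle=\psi(a)|_{t=1}\qquad\text{for all }a\in\coh^{n-3}(A).\]
Choose $0\ne\ell\in V^2$ with $\psi(\ell)=0$. Then $u\ell\,\varphi(v)=0$ for all $v\in\coh^{n-5}(A)$. Since $\varphi$ is onto in degree $n-5$, we get $u\ell=0$, a contradiction.
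\end{proof}

\begin{lem}\label{lem:45}
If $\rho_2\ge2$, $\rho_4=0$ and $A=\Lambda V^{\le m}$ with $m\ge4$, then $\coh^4(A)\ne0$ or $\coh^5(A)\ne0$.
\end{lem}
\begin{proof}
Let $x_1,x_2\in V^2$ be independent. If $\coh^4(A)=0$, then $x_1^2=dy_1$ and $x_1x_2=dy_2$ with $y_1,y_2\in V^3$. The cocycle $x_2y_1-x_1y_2$ is nonzero, and there are no nonzero coboundaries in degree 5.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $M$ be elliptic. Order the generators by decreasing degree, and let $x_1,\dots,x_k$ be the even ones of degree greater than 2. They have degree at least $n-3$, so by (E3) the generators $y_1,\dots,y_k$ do not contribute to the sum in $(*)$. By (E2),
\[\sum_{j>k}|y_j|=n+\rho_2-\sum_{i\le k}(|y_i|-|x_i|+1)\le n+\rho_2,\]
which gives $(*)$.

Conversely, assume $(*)$. If $n$ is even and $\rho_2>0$, passing to a circle bundle preserves the hypothesis and both sides of $(*)$. So we may assume that $n$ is odd or $\rho_2=0$. Put $m=4$ if $n\le7$, and otherwise let $m$ be the largest odd number not exceeding $n-3$. Then $m\ge\lceil n/2\rceil$ and $n-m\le4$. The even generators of $A=\Lambda V^{\le m}$ have degree 2, and its odd generators are those counted in $(*)$. Hence, if $A$ is elliptic, its formal dimension is at most $n$.

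\emph{Case $\rho_2\ge2$.} Here $n$ is odd, and $M$ is elliptic by Lemmas~\ref{lem:odd}, \ref{lem:45} and~\ref{lem:trunc}.

\emph{Case $\rho_2=1$.} Again $n$ is odd. The circle bundle $\widetilde M$ has dimension $n+1\le 2m$ and Euler characteristic zero. The truncation $\widetilde A$ of its model at degree $m$ has only odd generators, so it is elliptic, of formal dimension at most $n+1$ by $(*)$. By Lemma~\ref{lem:trunc} we may assume $\coh^j(\widetilde A)=0$ for $5\le j\le m$. Also $\widetilde A^4=0$. By duality, $\coh^*(\widetilde M)$ is concentrated in degrees $0$, $3$, $n-2$, $n+1$. Now $0=\chi(\widetilde M)=2-2\betti_3(\widetilde M)$, so Lemma~\ref{lem:ci} applies to $\widetilde M$.

\emph{Case $\rho_2=0$.} Now $A$ has only odd generators, so it is elliptic of some formal dimension $e\le n$. By Lemma~\ref{lem:trunc} we may assume $\coh^j(A)=0$ for $n-m\le j\le m+1$. If $n-m\le3$, then $M$ is a rational homology sphere. Otherwise $n\ge9$ is odd, $\coh^j(A)=0$ for $4\le j\le n-3$, and $\coh^*(M)$ is concentrated in degrees $0$, $3$, $n-3$, $n$. If $\betti_3\ge2$, then $e\ge6$, and both $\coh^e(A)$ and $\coh^{e-3}(A)$ are nonzero. This is impossible, since $e$ or $e-3$ lies between $4$ and $n-3$. So $\betti_3\le1$, and Lemma~\ref{lem:ci} applies.
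\end{proof}

\subsection{Dimensions six to eleven (proof of Theorem~\ref{thm:main})}
We begin with the exponents.

\begin{lem}\label{lem:exp}
An elliptic manifold of dimension $n\le11$ has, in all degrees, the ranks of an $n$--dimensional standard product.
\end{lem}
\begin{proof}
We claim that the $a_i$ can be given distinct partners among the $b_j$, such that the partner of $a_i$ is a multiple of $a_i$ and at least $2a_i$. As $q\le r$, it suffices to do this for the $a_i>1$. Since $\sum a_i\le5$, there is at most one of these, or they are $(2,2)$, or they are $(2,3)$. In the first two cases (E3) provides the partners. In the last case (E3) provides a partner for each of $2$ and $3$, and shows that two of the $b_j$ are at least 4. If the partners could not be chosen distinct, one $b_j$ would be a multiple of 6 and another would be at least 5. Then (E2) would give $n\ge11+9-3-5=12$. This proves the claim.

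A pair $(a,b)$ of partners contributes $2(b-a)\le11$ to the dimension. So $a=1$, or $b=2a$, or $(a,b)=(2,6)$. These are the exponents of $\CP^{b-1}$, $\Sph^{2a}$ and $\HP^2$. The remaining $b_j$ are those of odd spheres.
\end{proof}

The next lemma will be applied to $\widetilde M$ and $\widetilde P$.

\begin{lem}\label{lem:cover}
Let $Q$ and $k$ be one of the following:
\begin{enumerate}[label={\rm(\roman*)}]
\item $Q$ is $\HP^2$ or a product of at most two spheres of dimension at least 3, $\dim Q\le13$ and $k=\lfloor\dim Q/2\rfloor$;
\item $Q=\Sph^3\times\Sph^3\times\Sph^4$ and $k=5$;
\item $Q$ is one of $\Sph^3\times\HP^2$, $\Sph^3\times\Sph^4\times\Sph^4$, $\Sph^3\times\Sph^4\times\Sph^5$, $\Sph^3\times\Sph^3\times\Sph^6$, $\Sph^3\times\Sph^3\times\Sph^7$, $(\Sph^3)^3\times\Sph^4$, and $k=6$.
\end{enumerate}
Then every manifold $M$ with $\dim M=\dim Q$ and $\rho_i(M)=\rho_i(Q)$ for $i\le k$ is elliptic.
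\end{lem}
\begin{proof}
Write $\coh^i=\coh^i(M)$. The differential vanishes on $U=V^{\le k}$ for degree reasons. So $\Lambda U\to\coh^*$ is bijective up to degree $k$ and injective in degree $k+1$. By duality, $M$ has the Betti numbers of $Q$. We show that Lemma~\ref{lem:ci} applies. In case (i) this is clear. Below, $y,y',y''$ denote generators of degree 3.

Let $Q=\Sph^3\times\HP^2$ or $\Sph^3\times\Sph^4\times\Sph^4$. Multiplication by $y$ is injective, hence bijective, from $\coh^4$ to $\coh^7$. Thus the form $(a,a')\mapsto yaa'$ on $\coh^4$ is nondegenerate. It follows that $B=\coh^0\oplus\coh^4\oplus\coh^8$ is a Poincar\'e duality algebra of dimension at most 4 and that $\coh^*=\Lambda(y)\otimes B$.

Let $Q=\Sph^3\times\Sph^3\times\Sph^7$. Choose $z\in\coh^7$ with $yy'z\ne0$. Then $\coh^*=\Lambda(y,y',z)$ by (PD).

In the other four cases $U$ has a single even generator $w$. We check that the product of all generators is nonzero in $\coh^*$, and we compute $w^2$.
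\begin{itemize}
\item $\Sph^3\times\Sph^3\times\Sph^4$: the class $yy'\neq0$ pairs nontrivially with $\coh^4$, so $yy'w\ne0$. Moreover $w^2\in\coh^8=0$.
\item $(\Sph^3)^3\times\Sph^4$: the class $yw\ne0$ pairs nontrivially with $\coh^6=\Lambda^2U^3$, so $yy'y''w\ne0$. Again $w^2\in\coh^8=0$.
\item $\Sph^3\times\Sph^4\times\Sph^5$, with $z\in U^5$: the class $yw\ne0$ pairs nontrivially with $\coh^5$, so $ywz\ne0$. Then $yz$ spans $\coh^8$, and $w^2=c\,yz$ for some $c\in\Q$.
\item $\Sph^3\times\Sph^3\times\Sph^6$: the classes $yy'$ and $w$ are a basis of $\coh^6$ and $(yy')^2=0$. So $yy'w\ne0$, and $w^2=c\,yy'w$ for some $c\in\Q$.
\end{itemize}
In each case we have found a relation $g$ that is monic of degree two in $w$, and hence not a zero divisor in $\Lambda U$. The quotient $\Lambda U/(g)$ is a Poincar\'e duality algebra whose top class is the product of the generators. By (PD) it is isomorphic to $\coh^*$.
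\end{proof}

In dimension 10, Theorem~\ref{thm:all} involves $\rho_7$. To avoid this we refine the argument of Lemma~\ref{lem:odd}.

\begin{lem}\label{lem:ten}
A 10--manifold with $\rho_4=\rho_6=0$ is elliptic if $(\rho_2,\rho_3,\rho_5)$ is one of
\[(1,2,1),\quad(2,4,0),\quad(3,1,2),\quad(4,3,1),\quad(5,5,0).\]
\end{lem}
\begin{proof}
Let $A=\Lambda V^{\le6}$ and $q=\rho_2$. One of $\coh^4(A)$ and $\coh^5(A)$ is nonzero. For $q\ge2$ this is Lemma~\ref{lem:45}. For $q=1$, multiply a nonzero closed element of $V^3$ by the generator of $V^2$. If $A$ is elliptic, it has formal dimension 10, and Lemma~\ref{lem:trunc} finishes the proof.

Suppose that $A$ is not elliptic. We pass to complex coefficients and take $\psi\colon A\to\C[t]$ as in (E1). Put $R_j=\Sym^jV^2$, $I=d(V^3)\subset R_2$ and $L=R_1\cap\ker\psi$, so that $\coh^4(M)=R_2/I$ and $\dim L=q-1$. Since $(\Lambda V)^6=R_3\oplus\Lambda^2V^3$, the space of coboundaries of degree 7 is
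\begin{equation}\label{eq:B7}
d(\Lambda^2V^3)\subset I\otimes V^3\subset R_2\otimes V^3.
\end{equation}
The nonzero linear form given by $\psi$ on $\coh^6(A)=\coh^6(M)$ is Poincar\'e dual to the class of some $u\in R_2\setminus I$. As in Lemma~\ref{lem:odd}, the multiplicativity of $\psi$ shows that $[u]$ annihilates $L$ and $\coh^3(M)$.

If $0\ne y\in V^3$ were closed, $uy$ would be exact, and \eqref{eq:B7} would give $u\in I$. So $d$ is injective on $V^3$, and $\betti_7=\betti_3=0$. This excludes the first two triples, where $\rho_3>\dim R_2$. In the other three, $q\ge3$ and $\dim I\le q$.

We claim that $R_1\otimes V^3$ contains no nonzero cocycle. Let $w=\sum c_ky_k$ be one, where $c_k\in R_1$ and the $y_k$ are a basis of $V^3$. For each $x\in R_1$ the cocycle $xw$ is exact, so $c_kR_1\subset I$ by \eqref{eq:B7}. Comparing dimensions, $c_kR_1=I$ whenever $c_k\neq0$. Thus the $c_k$ are proportional, and $w=cy$ with $c\in R_1$, $y\in V^3$. But then $dw=c\,dy\ne0$. This proves the claim.

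Let $\ell_1,\dots,\ell_{q-1}$ be a basis of $L$, and write $u\ell_i=dw_i$ with $w_i\in(R_1\otimes V^3)\oplus V^5$. The elements $w_{ij}=\ell_jw_i-\ell_iw_j$ are cocycles of degree 7, so they lie in $d(\Lambda^2V^3)$. As $\dim L\ge2$, it follows that the $w_i$ have no component in $V^5$. Moreover $w_{12}\ne0$, since otherwise $w_1=\ell_1y$ for some $y\in V^3$, and $u=dy\in I$. Hence $\Lambda^2V^3\ne0$, which excludes the third triple.

So $\dim L\ge3$. Let $\Delta_{ij}\in I$ be the coefficient of $y_k$ in $w_{ij}$, where $k$ is chosen such that $\Delta_{12}\ne0$. From $\ell_1w_{23}+\ell_2w_{31}+\ell_3w_{12}=0$ we get
\[\ell_1\Delta_{23}+\ell_2\Delta_{31}+\ell_3\Delta_{12}=0.\]
Write $\Delta_{ij}=dy_{ij}$ with $y_{ij}\in V^3$. Then $\ell_1y_{23}+\ell_2y_{31}+\ell_3y_{12}$ is a nonzero cocycle in $R_1\otimes V^3$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
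The condition is necessary by Lemma~\ref{lem:exp}. Suppose conversely that $M$ and $P$ have the same ranks up to degree $m_n$. Then so do $\widetilde M$ and $\widetilde P$, which have dimension $N=n+\rho_2$.

Assume first that $P$ has a factor $\HP^2$ or $\Sph^{2k}$ with $k\ge2$. Then $2\rho_2\le n-4$ for even $n$, and $2\rho_2\le n-7$ for odd $n$. So for $n=6,\dots,11$ we have $N\le7,7,10,10,13,13$, respectively. In particular $m_n\ge\lfloor N/2\rfloor$, and $m_n\ge6$ if $N\ge11$. Furthermore $\widetilde P$ has at least $\rho_2\ge N-11$ factors of odd dimension. The standard products of dimension at most 13 with $\rho_2=0$ and an even-dimensional factor that are not listed in Lemma~\ref{lem:cover} are
\[(\Sph^4)^3,\quad \Sph^4\times\HP^2,\quad \Sph^5\times\HP^2,\quad \Sph^4\times\Sph^4\times\Sph^5,\quad \Sph^3\times\Sph^4\times\Sph^6,\]
and these have too few odd-dimensional factors. So Lemma~\ref{lem:cover} shows that $\widetilde M$ is elliptic.

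Now let $P$ be a product of complex projective spaces and odd spheres. It satisfies the hypothesis of Theorem~\ref{thm:all} and the inequality $(*)$. For $n\ne10$ these involve only degrees up to $m_n$, so they hold for $M$, and $M$ is elliptic. For $n=10$, the manifold $\widetilde P$ is a product of at least $\rho_2$ odd spheres, of total dimension $10+\rho_2$. If there are at most two factors, or if their dimensions are $(3,3,7)$, Lemma~\ref{lem:cover} applies. The other possibilities are $(3,3,5)$, $(3,3,3,3)$, $(3,5,5)$, $(3,3,3,5)$ and $(3,3,3,3,3)$, which are the five cases of Lemma~\ref{lem:ten}.

It remains to show that $m_n$ is optimal. Consider the formal manifolds $M$ in Table~\ref{tab}. Here $W$ is obtained as follows. Let $p_i=(1,i,i^2)$ for $1\le i\le5$, and let $B$ be the Poincar\'e duality quotient of $\Q[x_1,x_2,x_3]$, $|x_j|=2$, defined by the linear form $g\mapsto\sum g(p_i)$ on quintics. Then $W$ is a 10--manifold realizing $(B,0)$.

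\begin{table}[ht]
\caption{Hyperbolic manifolds with the ranks of a standard product in degrees below $m_n$}\label{tab}
\begin{tabular}{cllc}\toprule
$n$&$M$&$P$&$(\rho_2,\dots,\rho_{m_n-1})$\\ \midrule
6&$\#^3\,\CP^3$&$\Sph^2\times\Sph^2\times\Sph^2$&$(3,3)$\\
7&$\#^2(\Sph^2\times\Sph^5)$&$\Sph^2\times\Sph^2\times\Sph^3$&$(2,3)$\\
8&$\CP^4\#(\Sph^2\times\Sph^6)$&$\Sph^2\times\Sph^2\times\Sph^4$&$(2,2,1)$\\
9&$\#^3(\Sph^3\times\Sph^6)$&$\Sph^3\times\Sph^3\times\Sph^3$&$(0,3,0)$\\
10&$W$&$\Sph^2\times\CP^2\times\CP^2$&$(3,1,0,2)$\\
11&$\#^2(\Sph^3\times\Sph^8)$&$\Sph^3\times\Sph^3\times\Sph^5$&$(0,2,0,1,0)$\\ \bottomrule
\end{tabular}
\end{table}

For the five connected sums, \eqref{eq:seq} applied to the cohomology ring gives the ranks in the table and $\rho_{m_n}=2,2,1,3,2$, respectively. For $W$, note that the $p_i$ impose independent conditions on forms of any degree at least two. So the relations of $B$ in polynomial degrees up to three are the forms vanishing at the $p_i$. They are generated by one quadric and two cubics, which gives the ranks in the table. The $6+3+3$ monomial multiples of these generators in degree four lie in the 10--dimensional space of quartics vanishing at the $p_i$. Hence $\coh^7(\Lambda V^{\le5})\ne0$, and $\rho_6(W)>0$ by \eqref{eq:seq}.

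In each row, $P$ is the only $n$--dimensional standard product with the displayed ranks, and $\rho_{m_n}(P)=0$. By Lemma~\ref{lem:exp}, $M$ is not elliptic.
\end{proof}

\section{Eight-dimensional manifolds}\label{sec:eight}

If an 8--manifold has $\betti_3=0$, then $\betti_5=0$, and \eqref{eq:seq} gives
\begin{equation}\label{eq:ranks}
\rho_2=\betti_2,\qquad \rho_3=\dim\ker\mu,\qquad\rho_4=\dim\coker\mu+\dim\ker\nu.
\end{equation}
We also note the following. If $\betti_2=2$ and $\dim\ker\mu=2$, then the quadrics in $\ker\mu$ have a common factor $\ell$ exactly when $\ker\mu=\ell\,\coh^2$, that is, when $\ell$ is in the radical of $\mu$. So $\mu$ is nondegenerate if and only if $\ker\mu$ is spanned by a regular sequence.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $M$ be elliptic. By Lemma~\ref{lem:exp} it has the ranks of one of the thirteen standard products $P$ of dimension 8. For $P=\Sph^3\times\Sph^5$ and $P=\Sph^2\times\Sph^3\times\Sph^3$ the model of $M$ is necessarily that of $P$, and we are in case (a) or (b). For the other products $\betti_3(M)=0$ by (E2), so \eqref{eq:ranks} applies. It gives
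\begin{itemize}
\item (a) for $\Sph^8$, $\HP^2$, $\Sph^4\times\Sph^4$ and $\Sph^2\times\Sph^6$,
\item (c) for $\CP^4$ and $\CP^2\times\Sph^4$,
\item (e) for $\Sph^2\times\CP^3$, $\CP^2\times\CP^2$, $\Sph^2\times\Sph^2\times\CP^2$ and $(\Sph^2)^4$.
\end{itemize}
For $P=\Sph^2\times\Sph^2\times\Sph^4$, condition (E1) concerns three polynomials in three variables, two of which span $\ker\mu$. These two are therefore coprime. So $\mu$ is nondegenerate and $\nu$ is injective, and \eqref{eq:ranks} gives (d).

We turn to the converse. Case (a) is Lemma~\ref{lem:ci}. In case (b), $M$ has the cohomology ring of $\Sph^2\times\Sph^3\times\Sph^3$ by (PD), and the same lemma applies. In case (c), the 9--manifold $\widetilde M$ has $\rho_2=\rho_3=0$ and $\rho_4\le1$, so $\dim\coh^*(\widetilde M)\le4$.

In case (d), $B=\Sym^*\coh^2/(\ker\mu)$ is a complete intersection with top class $\omega$ in degree 4. As $\omega^2=0$, there is $a\in\coh^4$ with $\omega a\ne0$ and $a^2=0$. By (PD), $\coh^*(M)\cong B\otimes\Q[a]/(a^2)$, and Lemma~\ref{lem:ci} applies.

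In case (e) we have $\rho_4=0$. The map $\Sym^3\coh^2\to\coh^6$ is onto. Otherwise some $0\ne x\in\coh^2$ annihilates its image, and since $\mu$ is onto, $x\,\coh^2=0$ in cohomology. For independent $x_1,x_2\in\coh^2$, the element $x_1\otimes xx_2-x_2\otimes xx_1$ would then lie in $\ker\nu$. Since $d$ is injective on $V^3$, it is injective on $\Lambda^2V^3$, and $\coh^6(\Lambda V^{\le4})=\coker\nu$. Now \eqref{eq:seq} gives
\[\rho_5=\binom{\betti_2+2}{3}-\betti_2\rho_3-\betti_2.\]
So $(\rho_2,\dots,\rho_5)$ is $(2,1,0,0)$, $(2,0,0,2)$, $(3,2,0,1)$ or $(4,4,0,0)$. These are the ranks of the four products listed for (e), and $M$ is elliptic by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Case (c) includes $\CP^4\#\HP^2$, with cohomology ring $\Q[x,a]/(xa,x^4-a^2)$. It has the exponents of $\CP^2\times\Sph^4$ but a different ring. Thus the entry (8.8) in Proposition 5.2 of the arXiv version of \cite{Her} is incomplete. We do not use that proposition.
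\end{rem}

\section{Nine-dimensional manifolds}\label{sec:nine}

\subsection{The rational case (proof of Theorem~\ref{thm:nine})}
All exponents but one have been dealt with by Herrmann.

\begin{lem}[{See \cite[Section 5.2]{Her}}]\label{lem:her}
Let $M$ be an elliptic 9--manifold. Either $V=V^2\oplus V^3$ with $\dim V^2=3$ and $\dim V^3=4$, or $M$ has the rational homotopy type of $\Sph^9$, $\Sph^4\times\Sph^5$, $\Sph^2\times\Sph^7$, $\CP^2\times\Sph^5$, $X_\sigma\times\Sph^5$, $N^9$, or $M^6\times\Sph^3$ for an elliptic 6--manifold $M^6$.
\end{lem}

We study the remaining models over $\K=\Q$, $\R$ or $\C$. Suppose that $d$ is injective on $V^3$. The isomorphism class of the model then amounts to the $\mathrm{GL}(V^2)$--orbit of the four-dimensional subspace $I=d(V^3)\subset\Sym^2V^2$.

Let $E=(V^2)^*$. There is a perfect pairing between $\Sym^2E$ and $\Sym^2V^2$ with $\langle\xi^2,x^2\rangle=\xi(x)^2$. The annihilator $\Pi=I^\perp\subset\Sym^2E$ is a pencil of ternary quadratic forms, and it determines $I$. Its common zeros are the $x\in V^2$ with $x^2\in I$. Dually, $\xi$ is a common zero of $I$ if and only if $\xi^2\in\Pi$. So by (E1),
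\begin{equation}\label{eq:square}
\text{the model is elliptic}\iff\Pi\otimes\C\text{ contains no nonzero square.}
\end{equation}

If the members of $\Pi$ have no common factor, they define a subscheme of length four of the projective plane. We denote its algebra of functions by $K(\Pi)$. The first part of the following lemma is a case of the correspondence in \cite{CE,Wood}.

\begin{lem}\label{lem:pencil}
Let $\Pi$ be a pencil without common factor.
\begin{enumerate}[label={\rm(\roman*)}]
\item The algebra $K(\Pi)$ is Gorenstein, and it determines $\Pi$ up to $\mathrm{GL}(E)$.
\item If $\Pi\otimes\C$ contains no nonzero square, then $K(\Pi)\cong\K[t]/(f)$ for a monic quartic $f$ that is not a square.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $S=\Sym^*E/(\Pi)$ is a one-dimensional complete intersection. As $\K$ is infinite, some $\xi_0\in E$ is not a zero divisor in $S$. Then $K=K(\Pi)$ equals $S/(\xi_0-1)$, and each graded piece of $S$ embeds in $K$. In this way $E$ becomes a hyperplane of $K$ containing $1$, and
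\[\Pi=\ker(\Sym^2E\to K).\]

(i) We claim that $E$ contains no nonzero ideal of $K$. This can be checked over $\C$. There, a minimal ideal is a line $\C\xi$ annihilated by a maximal ideal $\mathfrak m$. If $\xi\in E$, then $\Pi=\xi\cdot(E\cap\mathfrak m)$, because $E\cap\mathfrak m$ is two-dimensional. This contradicts the assumption on $\Pi$.

Write $E=\ker\lambda$. By the claim, the form $(a,b)\mapsto\lambda(ab)$ is nondegenerate, so $K$ is Gorenstein. Let $\Pi'$ be another pencil without common factor whose algebra is identified with $K$, and let $E'=\ker\lambda'$ be its hyperplane. Then $\lambda'(a)=\lambda(ca)$ for some $c\in K$, and $c$ is a unit because the form of $\lambda'$ is nondegenerate too. Multiplication by $c$ maps $E'$ onto $E$. It multiplies products by $c^2$, so it carries $\Pi'$ to $\Pi$.

(ii) We first work over $\C$ and show that one of the local factors of $K$ is $\C$. Suppose not. If $K$ is $\C[t]/(t^2)\times\C[t]/(t^2)$ or $\C[t]/(t^4)$, it has a two-dimensional ideal with square zero, and this ideal meets $E$ nontrivially. Otherwise $K$ is local and its maximal ideal satisfies $\dim\mathfrak m^2\le1$. Then the quadratic map $\xi\mapsto\xi^2$ from the plane $E\cap\mathfrak m$ to $\mathfrak m^2$ has a nontrivial zero. In all cases $\Pi$ contains a nonzero square, a contradiction.

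So the local factors of $K\otimes\C$ are Gorenstein of dimension at most three, and hence of the form $\C[t]/(t^j)$. Therefore $K\otimes\C$ is generated by one element. The independence of $1,a,a^2,a^3$ is a Zariski open condition on $a$, and $K$ is Zariski dense in $K\otimes\C$. Thus $K\cong\K[t]/(f)$ for a monic quartic $f$. It has a simple complex root, so it is not a square.
\end{proof}

\begin{lem}\label{lem:Y}
Let $f\in\K[t]$ be a monic quartic that is not a square. The model \eqref{eq:Y} is elliptic of formal dimension 9, and $d$ is injective on $V^3$. Its pencil $\Pi$ has no common factor, and $K(\Pi)\cong\K[t]/(f)$.
\end{lem}
\begin{proof}
At a common complex zero of the $dy_j$ we have $(x_0+x_1t+x_2t^2)^2=x_2^2f(t)$. Since $f$ is monic, it is not a square in $\C[t]$ either. So $x_2=0$, and then $x_0=x_1=0$. By (E1) and (E2) the model is elliptic of formal dimension 9.

For $f=t^4+c_3t^3+c_2t^2+c_1t+c_0$, the $dy_j$ are the independent quadrics
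\[x_0^2-c_0x_2^2,\quad 2x_0x_1-c_1x_2^2,\quad x_1^2+2x_0x_2-c_2x_2^2,\quad 2x_1x_2-c_3x_2^2.\]
In the dual basis $\xi_0,\xi_1,\xi_2$, their annihilator is spanned by
\[\xi_1^2-\xi_0\xi_2\quad\text{and}\quad\xi_2^2+c_3\xi_1\xi_2+c_2\xi_1^2+c_1\xi_0\xi_1+c_0\xi_0^2.\]
These conics do not meet on the line $\xi_0=0$. In the chart $\xi_0=1$ their ideal is $(\xi_2-\xi_1^2,f(\xi_1))$.
\end{proof}

In particular, the manifolds $Y_f$ exist by Sullivan's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
All spaces in the list are elliptic of formal dimension 9, so they are realized by manifolds. By Lemma~\ref{lem:her}, to see that the list is complete we need only consider models with $V=V^2\oplus V^3$, $\dim V^2=3$ and $\dim V^3=4$.

If $d$ has a kernel on $V^3$, the model splits off that of $\Sph^3$. The other factor is elliptic of formal dimension 6, so it is the model of a manifold $M^6$. Now let $d$ be injective on $V^3$, with pencil $\Pi$. If $\Pi$ has a common factor, then $\Pi=\xi_0E_0$ for a plane $E_0\subset E$, and $\xi_0\notin E_0$ by \eqref{eq:square}. In a suitable basis $\Pi=\langle\xi_0\xi_1,\xi_0\xi_2\rangle$ and $I=\langle x_0^2,x_1^2,x_1x_2,x_2^2\rangle$. This is the model of $\Sph^2\times N^7$. If $\Pi$ has no common factor, then by \eqref{eq:square} and Lemmas~\ref{lem:pencil} and~\ref{lem:Y} the model is that of some $Y_f$.

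The same lemmas show that the models of $Y_f$ and $Y_g$ are isomorphic over $\K$ if and only if $\K[t]/(f)\cong\K[t]/(g)$, and that they differ from the model of $N^7\times\Sph^2$. The products $M^6\times\Sph^3$ are the only entries with $\betti_3\ne0$. Such a product determines $M^6$: either $\betti_3=3$ and $M^6\simeq_\Q\Sph^3\times\Sph^3$, or $\coh^*(M^6)$ is the even part of the cohomology ring, and this ring determines $M^6$ because 6--manifolds are formal \cite{Mil}. The first four entries have $(\betti_2,\betti_4)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. Finally, $X_\sigma\times\Sph^5$ and $N^9$ have $(\betti_2,\betti_4)=(2,1)$, and the determinant of the form $\coh^2\times\coh^2\to\coh^4$ is, up to nonzero squares, $\sigma$ and $0$, respectively.
\end{proof}

\begin{rem}
The circle bundle over $(\Sph^2)^4$ in \cite[Section 5.2]{Her} corresponds to the algebra $\Q^4$. The 9--dimensional biquotients distinguished in \cite{Tot} correspond to algebras $\Q\times\Q\times F$ with $F$ a quadratic field. By Theorem~\ref{thm:nine}, every quartic number field also occurs, and it belongs to exactly one rational homotopy type.
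\end{rem}

\subsection{The real and complex cases (proof of Corollary~\ref{cor:nine})}
The first statement of the corollary is read off from Theorem~\ref{thm:nine}. The invariants used above to separate the entries with $\betti_3=0$ work over $\R$ and $\C$ as well. Hence
\[\Sph^9,\quad \Sph^4\times\Sph^5,\quad \Sph^2\times\Sph^7,\quad \CP^2\times\Sph^5,\quad N^9,\quad N^7\times\Sph^2\]
give six types over either field. The spaces $X_\sigma\times\Sph^5$ give two real types, those of $\Sph^2\times\Sph^2\times\Sph^5$ and $(\CP^2\#\CP^2)\times\Sph^5$, and one complex type.

The roots of a monic quartic that is not a square have multiplicities $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$. So the $Y_f$ give three complex types. Counting the non-real roots as well, we find six real types, represented by
\[f=(t^2-1)(t^2-4),\quad t^4-1,\quad t^4+1,\quad t^4-t^2,\quad t^4+t^2,\quad t^4-t^3.\]
In total there are $6+2+6=14$ real and $6+1+3=10$ complex types.\qed

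\section{Higher dimensions}\label{sec:higher}

In dimension 10 we can list the rational homotopy types when the Euler characteristic vanishes. Let $N^{10}$ be a manifold with minimal model $\Lambda(x,y,y',z)$, where $|x|=2$, $|y|=|y'|=3$, $dx=dy=dy'=0$ and $dz=x^3+yy'$.

\begin{prop}
The rational homotopy types of elliptic 10--manifolds with $\chi=0$ are $\Sph^5\times\Sph^5$, $N^{10}$, and the products $M^7\times\Sph^3$ with $M^7$ an elliptic 7--manifold.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:exp} and (E2), the degrees of the generators are $(5,5)$, $(3,7)$, $(3,3,4,7)$, $(2,2,3,3,3,3)$ or $(2,3,3,5)$. The first case gives $\Sph^5\times\Sph^5$. In the next three there is a closed generator of degree 3 that occurs in no differential, so $\Sph^3$ splits off.

In the last case call the generators $x,y,y',z$, so that $dz=\alpha x^3+\beta yy'$. If $\beta=0$, a closed generator of degree 3 splits off again. If $\beta\ne0$, then $d^2z=0$ forces $dy=dy'=0$, and $\alpha\ne0$ by (E1). Rescaling $z$ and $y$ gives the model of $N^{10}$.
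\end{proof}

\begin{rem}
Beyond dimension 11 the range of degrees needed in Theorem~\ref{thm:main} jumps. Doubling the degrees in the first row of Table~\ref{tab} shows that the hyperbolic 12--manifold $\#^3\,\HP^3$ has the ranks of $(\Sph^4)^3$ up to degree 9. We do not know whether, for every $n$, the ranks in degrees up to $n-2$ decide the ellipticity of an $n$--manifold.
\end{rem}

\end{document}
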